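# The $L_1$ distortion of lamplighter and transportation metrics over doubling spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a finite doubling metric space, and let $\tau$ be the least expected stretch with which $X$ embeds into a random dominating tree. We show that the $L_1$ distortion $D$ of the lamplighter space $C_2\wr X$ satisfies $D\lesssim\tau\lesssim D\log(2D)$, with constants depending only on the doubling constant. The same estimate holds for the distortion of $C_2\wr X$ into metrics of negative type, and for the $L_1$ distortion of the transportation (earthmover) metric over $X$. Hence these embedding problems are all equivalent over doubling spaces, and random trees solve every instance of each of them almost optimally. An example shows that for lamplighters the doubling hypothesis cannot be dropped.

## 1 Introduction

A metric space $(Z,d)$ embeds into $L_p$ with **distortion** $D$ if some $f:Z\to L_p$ satisfies
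$$d(z,z')\le\|f(z)-f(z')\|_p\le D\,d(z,z')\qquad(z,z'\in Z).$$
The infimum of such $D$ is written $c_p(Z)$. We also put $c_{\rm neg}(Z)=c_2(Z,\sqrt d)^2$. This is the distortion of $Z$ into metrics of **negative type**, and it is at most $c_1(Z)$.

We study two spaces built from a finite metric space $(X,d)$, scaled so that distinct points are at distance at least $1$.

The **lamplighter space** $C_2\wr X$ consists of the pairs $(S,x)$ with $S\subseteq X$ and $x\in X$. The distance from $(S,x)$ to $(S',x')$ is $|S\triangle S'|$ plus the length of a shortest route from $x$ to $x'$ that visits all of $S\triangle S'$. For a Cayley graph this is the usual word metric on the wreath product.

The **transportation space** $W_1(X)$ consists of the probability measures on $X$. Its metric comes from the norm $\|\xi\|=\sup\{\int f\,d\xi: f\text{ is $1$-Lipschitz}\}$ on signed measures of total mass zero.

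Austin, Naor and Valette [5] determined the Euclidean distortion of $C_2\wr C_n$, and closed their paper by asking about its $L_1$ distortion. Naor and Peres [21] proved that this stays bounded, and lamplighters over trees also embed into $L_1$ [10]. The planar case was settled only recently, when Antonelli, Caputo, Cavallucci, Nalon, Naor and Wald [3] showed that $c_{\rm neg}(C_2\wr C_n^2)$ has order $\log n$.

Transportation metrics have a parallel history. Naor and Schechtman [22] proved that the $L_1$ distortion over planar grids is unbounded, and its order for grids is now known to be logarithmic [14]. Diamond graphs and related recursive graphs are treated in [7], and an obstruction related to property A appears in [16].

The general source of good embeddings for both problems is random trees [2, 6, 12]. A **dominating tree** for $X$ is a weighted tree $T$ whose vertices include $X$ and whose metric satisfies $d_T\ge d$ on $X$. Let $\tau(X)$ be the infimum of those $A\ge1$ for which some random dominating tree has $\mathbb E\,d_T(x,x')\le A\,d(x,x')$ for all $x,x'$. Then
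$$c_1(W_1(X))\le\tau(X)\qquad\text{and}\qquad c_1(C_2\wr X)=O(\tau(X)),\tag{1}$$
by [9, 19] and [8] respectively.

Our main result is a converse to (1). Call $X$ **$\lambda$-doubling** if each of its subsets is a union of $\lambda$ sets of at most half the diameter. Subsets of $\mathbb R^n$ and of nilpotent groups are examples.

**Theorem 1.1.** *Let $X$ be a finite $\lambda$-doubling metric space, and let $D$ be any one of*
$$c_1(C_2\wr X),\qquad c_{\rm neg}(C_2\wr X),\qquad c_1(W_1(X)).$$
*Then $\tau(X)\le C_\lambda\,D\log(2D)$, where $C_\lambda$ depends only on $\lambda$.*

Thus, along a uniformly doubling family, these three distortions and $\tau$ are either all bounded or all unbounded. In particular, lamplighters over such a family obey the Goemans–Linial conjecture: if they are uniformly equivalent to metrics of negative type, they embed uniformly into $L_1$.

On the $n\times n$ grid the theorem misses the sharp bounds of [3, 14] by a factor $\log\log n$. What is new is that it applies to every doubling space, with no symmetry or self-similarity, and that the loss does not depend on $|X|$.

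The proof constructs the tree. A good embedding of either space limits the number of scales on which a random path in $X$ can spread out. It follows that a fixed proportion of any flow along short paths lies on a subset that is well approximated by trees. By the max-flow min-cut theorem, wherever $X$ is expensive to cut there is such a flow, and we glue the resulting subsets together. In Section 3 we give some applications and show that the lamplighter statements fail without the doubling hypothesis.

**Remark on notation.** Constants in $O(\cdot)$, $\lesssim$ and $\approx$ depend only on $\lambda$ unless we say otherwise. A ball $Q=B(z_Q,r_Q)$ is closed and comes with a specified centre and radius, and $tQ=B(z_Q,tr_Q)$. The length of a minimum spanning tree of $S$ is $\operatorname{mst}(S)$. We write $S\cup o$ for $S\cup\{o\}$. The letter $y$ always ranges over $1,\frac12,\frac14,\dots$.

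## 2 The embedding

We use three standard properties of a $\lambda$-doubling space and its subsets.

- **(D1)** For fixed $t$, a set of diameter $tr$ contains $O(1)$ points at mutual distances at least $r$.
- **(D2)** There is $\theta=\theta(\lambda)\in(0,\frac12]$ such that $\operatorname{mst}(S)\lesssim|S|^{1-\theta}\operatorname{diam}S$. To see this, split $S$ into $\lambda^i\approx\sqrt{|S|}$ parts of diameter at most $2^{-i}\operatorname{diam}S$.
- **(D3)** For each $r>0$ there is a random partition into sets of diameter at most $r$ which separates $x$ from $x'$ with probability $O(d(x,x')/r)$ [18].

### 2.1 The two metrics and their cuts

Let $\operatorname{cov}(X)$ be the least $D\ge1$ such that, for every $o\in X$, there is a measure $\mu$ on the subsets of $X\setminus\{o\}$ with
$$\operatorname{mst}(S\cup o)\le\mu\{A:A\cap S\ne\emptyset\}\le D\operatorname{mst}(S\cup o)\qquad(S\subseteq X).\tag{2}$$
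The lamplighter enters the proof only through this quantity. We extract it by averaging over the group of lamps, as in [5, Lemma 3.1].

**Lemma 2.1.** *We have $\operatorname{cov}(X)\le6\,c_{\rm neg}(C_2\wr X)$.*

**Proof.** Fix $o$ and put $D=c_{\rm neg}(C_2\wr X)$. The states $(S,o)$ with $o\notin S$ form a copy of the group $C_2^{X\setminus\{o\}}$, with an invariant metric. The length $\ell(S)$ of $S$ in this metric increases with $S$, and lies between $\operatorname{mst}(S\cup o)$ and $3\operatorname{mst}(S\cup o)$.

Take a Hilbert-valued $f$ with $\ell(S\triangle S')\le\|f(S)-f(S')\|^2\le D\,\ell(S\triangle S')$. Give the set $A$ mass $4\|\hat f(A)\|^2$, where $\hat f$ is the Walsh transform. Averaging over translates and using Parseval's identity gives
$$\ell(S)\le\mu\{A:|A\cap S|\text{ is odd}\}\le D\,\ell(S).$$
A set that meets $S$ has odd intersection with exactly half of the subsets of $S$. Hence $\ell(S)\le\mu\{A:A\cap S\neq\emptyset\}\le2D\,\ell(S)$. $\square$

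Now suppose that $D=c_1(W_1(X))$. Since $X$ is finite, the same distortion can be approached by linear embeddings of the measures of mass zero [22]. So there is $F:X\to L_1$ with $\|\xi\|\le\|\sum_x\xi(x)F(x)\|_1\le2D\|\xi\|$.

Consider the nontrivial level sets $\{x:F(x)(\omega)>t\}$ with the measure $d\omega\,dt$, and replace those containing a given point $o$ by their complements. We obtain a measure $\mu$ on the subsets of $X\setminus\{o\}$ such that
$$\mu\{A:A\text{ separates }x\text{ from }x'\}\le2D\,d(x,x'),\qquad\|\xi\|\le\int|\xi(A)|\,d\mu(A).\tag{3}$$

For the rest of this section we put
$$D=\min\{\operatorname{cov}(X),\,c_1(W_1(X))\},\qquad\bar D=D\log(2D).$$
We will prove that $\tau(X)\lesssim\bar D$, which implies the theorem by Lemma 2.1. Neither $\lambda$ nor $D$ increases on passing to a subset, so the lemmas below also apply inside subsets of $X$.

A **chain** is a finite sequence of points, and its length is the sum of the distances between consecutive points. A family of balls is **separated** if $d(z_Q,z_{Q'})\ge3(r_Q+r_{Q'})$ for distinct members $Q,Q'$. The next lemma is the only place where (2) and (3) are used.

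**Lemma 2.2.** *Let $\gamma$ be a random chain of length at most $R$ starting at a fixed point $o$. For each $y$, let $\mathcal A_y$ be a separated family of balls of radius at most $R$, each of which $\gamma$ meets with probability at least $y$. Then*
$$\sum_y y\sum_{Q\in\mathcal A_y}r_Q\lesssim R\bar D.$$

**Proof.** At most one ball in each family has $d(z_Q,o)<3r_Q$. We discard these balls, which changes the sum by at most $2R$.

Let $k=\lceil(CD)^{1/\theta}\rceil$, with $C$ a large constant. We will find a function $u\ge0$ on sets, independent of $y$, such that $\int u\,d\mu\le2DR$ and
$$\sum_{Q\in\mathcal A_y}r_Q\lesssim\int_{\{u>y/k\}}\min\Big\{\frac uy,\sqrt{\frac uy}\Big\}\,d\mu.\tag{4}$$
This suffices, because $\sum_{y<ku}\min\{u,\sqrt{uy}\}\lesssim u\log k$.

Fix $y$ and take $1/y$ independent copies of $\gamma$. Each $Q\in\mathcal A_y$ is hit by one of them with probability at least $1/2$. For each ball that is hit, select one visit to it, at a point $x_Q$. Let $S$ be the set of selected points.

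*Case 1: $\mu$ satisfies (2).* Let $u(A)$ be the probability that $\gamma$ meets $A$. Then $\int u\,d\mu\le DR$.

Let $Z$ be the set of centres of the balls in $\mathcal A_y$, and put $M=\operatorname{mst}(Z\cup o)$. Rooting a minimum spanning tree at $o$ shows that $\sum_Qr_Q\le M/3$.

We claim that $\mathbb E\operatorname{mst}(S\cup o)\ge M/3$. By Kruskal's algorithm, $\operatorname{mst}(V)=\int_0^\infty(n_t(V)-1)\,dt$, where $n_t(V)$ counts the components of the graph joining points of $V$ at distance at most $t$. Let $Z'$ consist of the centres of the balls that are hit. Every component of $Z\cup o$ not containing $o$ meets $Z'$ with probability at least $1/2$, so $\mathbb E\operatorname{mst}(Z'\cup o)\ge M/2$. Replacing the centres by the selected points multiplies each distance by at least $2/3$. This proves the claim.

Put $q(A)=\mathbb P(A\cap S\ne\emptyset)$. Then $q\le\min\{1,u/y\}$, and $\int q\,d\mu\ge M/3$ by (2).

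The union of $k$ independent copies of $S$ has at most $k$ points in each ball. By (D2), this union together with $Z\cup o$ has a spanning tree of length $O(k^{1-\theta}M)$. A set $A$ with $q(A)\le1/k$ meets the union with probability at least $kq(A)/2$. The upper bound in (2) therefore gives
$$\int_{\{q\le1/k\}}q\,d\mu\lesssim Dk^{-\theta}M,$$
and this integral is at most $M/6$ if $C$ is large. Hence $\int_{\{q>1/k\}}q\,d\mu\ge M/6$, which implies (4).

*Case 2: $\mu$ satisfies (3).* Let $u(A)$ be the expected number of steps of $\gamma$ that enter or leave $A$. Then $\int u\,d\mu\le2DR$.

Let $x'_Q$ be the point of the previous selected visit on the same chain as $x_Q$, or $o$ if there is none. With independent random signs $\varepsilon_Q$, and sums over the balls that are hit, put
$$\xi=\sum_Q\varepsilon_Q(\delta_{x_Q}-\delta_{x'_Q}),\qquad f=\sum_Q\varepsilon_Q\big(r_Q-d(\cdot,x_Q)\big)_+.$$
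The function $f$ is $1$-Lipschitz because the family is separated. Moreover $f(x_Q)=\varepsilon_Qr_Q$, while $f(x'_Q)$ does not depend on $\varepsilon_Q$. Let $n(A)$ be the number of pairs $(x_Q,x'_Q)$ separated by $A$. Then (3) gives
$$\tfrac12\sum_{Q\in\mathcal A_y}r_Q\le\mathbb E\int f\,d\xi\le\int\mathbb E\sqrt{n(A)}\,d\mu(A).\tag{5}$$
The pairs span subchains with no step in common, so $\mathbb E\,n\le u/y$. As $n$ is an integer, $\mathbb E\sqrt n\le\min\{u/y,\sqrt{u/y}\}$.

It remains to discard the sets with $u(A)\le y/k$. For these we use $\sqrt{n(A)}\le2|A\cap S|$. Let $\pi_Q$ be the law of $x_Q$ given that $Q$ is hit. Since $o\notin A$, we have $\pi_Q(A)\le2u(A)/y\le2/k$. So $A$ contains exactly one of $k$ independent samples from $\pi_Q$ with probability $\gtrsim k\pi_Q(A)$.

By (3) and (D2), the sets that split $k$ given points of $Q$ have total mass $O(Dk^{1-\theta}r_Q)$. Hence
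$$\int_{\{u\le y/k\}}\pi_Q(A)\,d\mu(A)\lesssim Dk^{-\theta}r_Q.$$
If $C$ is large, these sets contribute at most $\frac14\sum_Qr_Q$ to the right side of (5), and (4) follows. $\square$

### 2.2 Gluing trees

Let $Z_1,\dots,Z_m$ be an ordered list of nonempty sets covering a space. Call an integer $j$ a **record** for $x$ if the first $Z_i$ that meets $B(x,2^j)$ misses $B(x,2^{j-1})$. Let $\kappa(x,t)$ be the number of records $j$ for $x$ with $2^j\ge t$.

The usual hierarchical construction of random trees [6, 12] pays a constant at every scale. If the $Z_i$ already have good trees, then one need only pay at the records. The idea is related to the random partitions relative to a subset of Lee and Naor [20], and to shortest path decompositions [1].

**Lemma 2.3.** *Suppose that $Z_1,\dots,Z_m$ cover $V\subseteq X$ and that $\tau(Z_i)\le A$ for all $i$. Then $V$ has a random dominating tree such that, for $t=d(x,x')$,*
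$$\mathbb E\,d_T(x,x')\lesssim A\min\big\{t(1+\kappa(x,t)),\ \operatorname{diam}V\big\}.$$

**Proof.** For each $j\in\mathbb Z$, take a partition $\mathcal P_j$ of $V$ from (D3) with $r=2^j$. Independently of these, take random dominating trees $T_i$ for the $Z_i$ with expected stretch at most $2A$.

Let $i_j(x)$ be the least $i$ such that $Z_i$ comes within $2^j$ of the cell $\mathcal P_j(x)$. Then $d(x,Z_{i_j(x)})\le2^{j+1}$. If $2^j\ge\operatorname{diam}V$ then $i_j(x)=1$, and if $j$ is very negative then $x\in Z_{i_j(x)}$.

The **address** of $x$ is the list of triples $(j,\mathcal P_j(x),i_{j-1}(x))$, taken in decreasing order over those $j$ with $i_{j-1}(x)\ne i_j(x)$. For an initial segment $\alpha$ of an address, let $i(\alpha)$ be its last entry, with $i(\emptyset)=1$. Take a copy $T_\alpha$ of $T_{i(\alpha)}$ for every such $\alpha$.

Suppose that $\alpha'$ extends $\alpha$ by one triple, of scale $j$. Choose a point $v$ whose address begins with $\alpha'$. Choose $z\in Z_{i(\alpha)}$ and $z'\in Z_{i(\alpha')}$ within $2^{j+1}$ of $v$, all these choices depending only on the partitions. Join $z\in T_\alpha$ to $z'\in T_{\alpha'}$ by an edge of length $2^{j+2}$.

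This produces a tree $T$. We identify each $x$ with its copy in the tree indexed by its full address. The $T_\alpha$ are dominating and each new edge has length at least $d(z,z')$, so $T$ is dominating by the triangle inequality.

Every $x$ whose address begins with $\alpha'$ lies within $3\cdot2^j$ of $z$ and of $z'$. Condition on the partitions. Summing a geometric series along the address of $x$, we see that the expected tree distance from $x$ to $z\in T_\alpha$ is $O(A2^j)$.

Now remove the longest common initial segment from the addresses of $x$ and $x'$. Let $J$ be the largest scale that remains in either, with $2^J=0$ if none does. The conditional expectation of $d_T(x,x')$ is then $O(A(t+2^J))$. Since $2^J\le2\operatorname{diam}V$, this proves the second bound.

If $J=j$, then $\mathcal P_j$ or $\mathcal P_{j-1}$ separates $x$ from $x'$, since otherwise both addresses would continue with the same triple. So $\mathbb P(J=j)\lesssim t/2^j$.

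Finally, suppose that $2^j\ge8t$ and that none of $j-2,\dots,j+2$ is a record for $x$. Then the first set meeting $B(x,2^{j+2})$ also meets $B(x,2^{j-3})$. Its index is therefore the common value of $i_j$ and $i_{j-1}$ at both $x$ and $x'$, so $J\ne j$. It follows that $\mathbb E\,2^J\lesssim t(1+\kappa(x,t))$. $\square$

### 2.3 Large pieces of a flow

We first set up Whitney families. In the space under consideration, fix for each $j$ a maximal set of points at mutual distances greater than $2^j$. The balls of radius $2^j$ about these points are the **net balls**. For a $1$-Lipschitz function $h\ge0$, let $\mathcal W(h)$ consist of the net balls with $10r_Q\le h(z_Q)\le30r_Q$. It has the following properties.

- It covers $\{h>0\}$: given $x$, choose $j$ with $11\cdot2^j\le h(x)<22\cdot2^j$.
- For each of its members, $2r_Q\le h\le38r_Q$ on $8Q$.
- It is a union of $O(1)$ separated families. Indeed, two members that are not separated have radii within a factor $5$, so (D1) applies. In particular, the balls $2Q$ have bounded overlap.

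An **escape** from $Q_0=B(o,r)$ is a chain $x_0,\dots,x_n$ in $2Q_0$ with $x_0\in Q_0$, together with numbers $\ell_0,\dots,\ell_n\in(0,r]$ such that
$$\ell_i=\min\{r,d(x_i,x_{i+1})\}\quad(i<n),\qquad\ell_n\ge\min\{r,2r-d(o,x_n)\}.$$
Here $\ell_n$ stands for a final step that leaves $2Q_0$.

**Proposition 2.4.** *Let $L\ge1$. Consider a random escape from $Q_0$, taking finitely many values, with $\sum_i\ell_i\le Lr$. Then there is a set $K\subseteq2Q_0$ with $\tau(K)\le C_{\lambda,L}\bar D$ and*
$$\mathbb E\sum_i\ell_i\,\mathbf 1_{\{d(x_i,K)\le\ell_i/2\}}\ge r/4.$$

**Proof.** We work in the space $2Q_0$ and allow constants to depend on $L$.

**Step 1: a straight part of each escape.** This is the rising sun argument. Put $g_i=\max\{r,d(o,x_i)\}$ for $i\le n$, and $g_{n+1}=2r$. Then $g_0=r$ and $g_{i+1}-g_i\le\ell_i$. Define
$$t_i=\sum_{j<i}\ell_j,\qquad\varphi_i=g_i-\frac{t_i}{2L},\qquad I=\{i\le n:\varphi_i<\varphi_j\text{ for all }j>i\}.$$
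The sequence $\min_{j\ge i}\varphi_j$ rises by at least $r/2$ in total. It rises from $i$ to $i+1$ only when $i\in I$, and then by at most $\ell_i$. Therefore
$$\sum_{i\in I}\ell_i\ge r/2.\tag{6}$$
For $i<j$ in $I$ we have
$$d(x_i,x_j)\ge g_j-g_i\ge\frac{t_j-t_i}{2L}\ge\frac{d(x_i,x_j)}{8L}.$$
So the random set $Z=\{x_i:i\in I\}$ embeds in the real line with distortion $8L$, and $\tau(Z)\le8L$. The same inequalities show that, for every ball $Q$,
$$\sum\{\ell_i:\ i\in I,\ x_i\in Q,\ \ell_i\le100r_Q\}\lesssim r_Q.\tag{7}$$

**Step 2: counting records.** List the possible values of $Z$ in order of first appearance in an infinite sequence of independent samples, taken independently of our escape. Define
$$p(U)=\mathbb P(Z\cap U\ne\emptyset),\qquad h_y(x)=\min\{t\ge0:p(B(x,t))\ge y\},\qquad\mathcal W=\bigcup_y\mathcal W(h_y).$$
The functions $h_y$ are $1$-Lipschitz and at most $4r$. Only finitely many of them are distinct, so $\mathcal W$ is finite.

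Let $x$ lie in one of the listed sets, let $\ell>0$, and write $p_j=p(B(x,2^j))$. The scale $j$ is a record for $x$ with probability $1-p_{j-1}/p_j$. Group the scales with $2^j\ge\ell$ according to the $y$ for which $y\le p_j<2y$. Each group is an interval, and by telescoping it contributes at most $2$ to $\mathbb E\,\kappa(x,\ell)$.

If $j$ is the least element of a group other than the lowest one, then $2^{j-1}<h_y(x)\le2^j$. So $x$ lies in a ball $Q\in\mathcal W$ with $r_Q\le2^j\le100r_Q$. Thus
$$\mathbb E\,\kappa(x,\ell)\lesssim1+\#\{Q\in\mathcal W:x\in Q,\ \ell\le100r_Q\}.$$
Averaging over the escape as well, and using (7), we get
$$\mathbb E\sum_{i\in I}\ell_i\,\kappa(x_i,\ell_i)\lesssim r+\sum_{Q\in\mathcal W}p(Q)r_Q.\tag{8}$$

**Step 3: the packing estimate.** We show that the last sum is $O(r\bar D)$. Call $Q\in\mathcal W$ *good* if $p(8Q)\le\Lambda p(Q)$, where $\Lambda$ is a large constant.

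Suppose that $Q\in\mathcal W(h_y)$ is not good. The ball $8Q$ is covered by $O(1)$ members of $\mathcal W(h_y)$ that meet it, all of radius $\approx r_Q$. One of them, $Q'$, has $p(Q')r_{Q'}\gtrsim\Lambda p(Q)r_Q$. By (D1), each $Q'$ arises in this way from $O(1)$ balls $Q$. So for large $\Lambda$ the good balls carry at least half of the sum.

Let $\mathcal G_y$ consist of the good balls with $y\le p(Q)<2y$. Choose a maximal separated subfamily $\mathcal M_y$ greedily, in order of decreasing radius. For each $Q'\in\mathcal G_y$ there is then $Q\in\mathcal M_y$ with $r_Q\ge r_{Q'}$ and $d(z_Q,z_{Q'})<3(r_Q+r_{Q'})$. There are two possibilities.

- We have $r_{Q'}\ge r_Q/10$. There are $O(1)$ such $Q'$ for each $Q$.
- We have $r_{Q'}<r_Q/10$, and so $30Q'\subseteq8Q$. If $Q'\in\mathcal W(h_{y'})$, then
$$y\le p(Q')<y'\le p(30Q')\le p(8Q)<2\Lambda y.$$
These balls therefore lie in $O(1)$ of the families $\mathcal W(h_{y'})$, and so in $O(1)$ separated families.

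It follows that some separated $\mathcal A_y\subseteq\mathcal G_y$ satisfies $\sum_{\mathcal G_y}r_Q\lesssim\sum_{\mathcal A_y}r_Q$. Apply Lemma 2.2 to the chain $o,x_0,\dots,x_n$, whose length is $O(r)$. This gives $\sum_{Q\in\mathcal W}p(Q)r_Q\lesssim r\bar D$.

**Step 4: the set $K$.** By (8) and Step 3, we can fix an ordering of the list for which
$$\mathbb E\sum_{i\in I}\ell_i\,\kappa(x_i,\ell_i)\le mr/4,\qquad\text{where }1\le m\lesssim\bar D.$$
Call a pair $(x_i,\ell_i)$ with $i\in I$ *useful* if $\kappa(x_i,\ell_i)\le m$. By (6) and Markov's inequality, the expected sum of $\ell_i$ over the useful pairs is at least $r/4$.

Go through the useful pairs $(x,\ell)$ of all possible escapes in any order. Put $x$ into $K$ unless a point already in $K$ is within $\ell/2$ of it. Every useful pair then has $d(x,K)\le\ell/2$, which gives the required expectation.

If $x$ entered $K$ after $x'$, through the pair $(x,\ell)$, then $d(x,x')>\ell/2$. Hence $\kappa(x,d(x,x'))\le m+1$. Lemma 2.3, applied to the union of the listed sets, now gives $\tau(K)\lesssim m$. $\square$

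### 2.4 The embedding itself

Let $w$ be a nonnegative weight on the unordered pairs of distinct points of a set $V\subseteq X$. For $N\subseteq V$, put
$$\|w\|_N=\sum_{\{x,x'\}\subseteq N}w(x,x')\,d(x,x'),\qquad w(\partial N)=\sum_{x\in N,\ x'\in V\setminus N}w(x,x').$$

**Proof of Theorem 1.1.** We show that, for all $V$ and $w$, there is a dominating tree $T$ for $V$ with
$$\sum_{\{x,x'\}\subseteq V}w(x,x')\,d_T(x,x')\le2C_0\bar D\,\|w\|_V,\tag{9}$$
where $C_0$ depends only on $\lambda$. By the minimax theorem, the case $V=X$ gives $\tau(X)\lesssim\bar D$.

**Step 1: contracting a heavy set.** We use induction on $|V|$, and may assume that $\|w\|_V>0$. Call $N\subseteq V$ **heavy** if
$$\|w\|_N>2\operatorname{diam}(N)\,w(\partial N).$$
The set $V$ is heavy and singletons are not. Let $N$ be a minimal heavy set, and fix $a\in N$. In Step 2 we find a dominating tree $T_0$ for $N$ such that
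$$\sum_{\{x,x'\}\subseteq N}w(x,x')\,d_{T_0}(x,x')+\sum_{x\in N,\ x'\notin N}w(x,x')\,d_{T_0}(x,a)\le C_0\bar D\,\|w\|_N.\tag{10}$$

Granting this, let $V'=(V\setminus N)\cup\{a\}$. Define $w'$ on $V'$ by deleting the pairs inside $N$ and moving to $a$ every other endpoint that lies in $N$. Then
$$\|w'\|_{V'}\le\|w\|_V-\|w\|_N+\operatorname{diam}(N)\,w(\partial N)\le\|w\|_V-\tfrac12\|w\|_N.$$
Glue $T_0$ at $a$ to the tree that the induction gives for $(V',w')$. The result is dominating and satisfies (9).

**Step 2: a minimal heavy set.** We exhaust $N$ by pieces from Proposition 2.4, in the manner of the "big pieces" iterations of David and Semmes [11]. All balls in this step are balls of the space $N$.

For $x\in N$ and $x'\in V$, put $\bar d(x,x')=d(x,x')$ if $x'\in N$, and $\bar d(x,x')=\infty$ otherwise. For nonempty $Y\subseteq N$, define
$$\Sigma(Y)=\sum_{x\in N}\ \sum_{x'\in V\setminus\{x\}}w(x,x')\min\{\bar d(x,x'),\,d(x,Y)\}.$$
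Since $N$ is heavy, $\Sigma(\{a\})\le3\|w\|_N$. We show how to enlarge any $Y$ with $\Sigma(Y)>0$ so that $\Sigma$ falls by a fixed proportion.

**Step 2.1: finding flows.** Let $Q$ range over $\mathcal W(d(\cdot,Y))$, and put
$$F_Q=\min\{w(\partial U):Q\subseteq U\subseteq2Q\}.$$
A minimizing set $U$ misses $Y$. It is therefore a proper subset of $N$, and so is not heavy. The terms of $\Sigma(Y)$ with $x\in Q$ thus add up to at most $2\|w\|_U+38r_QF_Q\lesssim r_QF_Q$. Consequently
$$\Sigma(Y)\lesssim\sum_Qr_QF_Q.\tag{11}$$

By the max-flow min-cut theorem, there is a measure $\nu_Q$ of mass $F_Q$ on simple paths $x_0,\dots,x_{n+1}$ which uses each pair at most to the extent of its weight. These paths start in $Q$ and stay in $2Q$ until their last step, which ends in $V\setminus2Q$. Setting $\ell_i=\min\{r_Q,\bar d(x_i,x_{i+1})\}$ turns each of them into an escape from $Q$. Note that
$$\ell_i\le\min\{\bar d(x_i,x_{i+1}),\,d(x_i,Y)\}.\tag{12}$$
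The balls $2Q$ have bounded overlap, so (12) and (11) give
$$\sum_Q\int\sum_i\ell_i\,d\nu_Q\lesssim\Sigma(Y)\lesssim\sum_Qr_QF_Q.$$
Let $\nu'_Q$ be the restriction of $\nu_Q$ to the escapes with $\sum_i\ell_i\le Lr_Q$, and let $F'_Q$ be its mass. By Markov's inequality, there is $L=L(\lambda)$ for which
$$\sum_Qr_QF'_Q\ge\tfrac12\sum_Qr_QF_Q\gtrsim\Sigma(Y).\tag{13}$$

**Step 2.2: enlarging $Y$.** Whenever $F'_Q>0$, apply Proposition 2.4 to $\nu'_Q/F'_Q$. This gives a set $K_Q\subseteq2Q$ with $\tau(K_Q)\lesssim\bar D$. Put $Y'=Y\cup\bigcup_QK_Q$.

If $d(x_i,K_Q)\le\ell_i/2$, then by (12) the term of $\Sigma$ indexed by $(x_i,x_{i+1})$ is at least halved on passing from $Y$ to $Y'$. Using the capacity constraints, the bounded overlap and (13), we obtain
$$\Sigma(Y)-\Sigma(Y')\gtrsim\sum_Q\int\sum_i\ell_i\,\mathbf 1_{\{d(x_i,K_Q)\le\ell_i/2\}}\,d\nu'_Q\ge\tfrac14\sum_Qr_QF'_Q\gtrsim\Sigma(Y).$$

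**Completion of Step 2.** Start from $Y_0=\{a\}$ and repeat this enlargement until $\Sigma$ vanishes. We get a finite sequence $Y_0\subset Y_1\subset\cdots$ with
$$\sum_s\Sigma(Y_s)\lesssim\|w\|_N.\tag{14}$$
Form a list consisting of $\{a\}$, then the sets $K_Q$ round by round, and finally any remaining points of $N$ as singletons.

Let $\{x,x'\}\subseteq N$ have positive weight, and put $t=d(x,x')$. Then $x$ belongs to the last $Y_s$, so the final singletons create no records for $x$.

Suppose that a set $K_Q$ added to $Y_s$ creates a record $j$ for $x$ with $2^j\ge t$. Then $d(x,Y_s)>2^j\ge t$. For all but at most one such $j$, the set $K_Q$ meets $B(x,d(x,Y_s)/2)$. This forces $r_Q\approx d(x,Y_s)$, so it happens for only $O(1)$ balls $Q$. Each set creates at most one record, and therefore
$$t\,\kappa(x,t)\lesssim t+t\,\#\{s:d(x,Y_s)>t\}\le t+\sum_s\min\{t,d(x,Y_s)\}.$$

Apply Lemma 2.3 to the list, with $A\lesssim\bar D$. By (14), the first sum in (10) has expectation $O(\bar D\|w\|_N)$. The second has expectation $O(\bar D\operatorname{diam}(N)\,w(\partial N))$, which is also $O(\bar D\|w\|_N)$ because $N$ is heavy. So some outcome $T_0$ satisfies (10). The constant $C_0$ obtained here does not depend on the induction, and the proof is complete. $\square$

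## 3 Discussion and further questions

Subsection 3.1 gives three applications. Subsection 3.2 examines the doubling hypothesis and records what remains open.

### 3.1 Some consequences

We begin with wreath products of finite groups, the setting of [5]. Over a doubling Cayley graph, the $L_1$ distortion stays bounded exactly when the order of the group is comparable to its diameter, as it is for cycles.

**Corollary 3.1.** *Let $G$ be a finite group with a $\lambda$-doubling Cayley graph of diameter $\Delta\ge1$, and put $h=1+\log(|G|/\Delta)$. Then*
$$\frac h{\log(2h)}\lesssim c_1(C_2\wr G)\lesssim h.$$
*The same bounds hold for $c_{\rm neg}(C_2\wr G)$ and $c_1(W_1(G))$.*

**Proof.** Let $Z$ be a uniformly random translate of a geodesic of length $\Delta$. It contains a given point with probability at least $\Delta/|G|$. Order the translates as in Step 2 of Proposition 2.4. The expected number of records at any point is then $\sum_j(1-p_{j-1}/p_j)\le\log(|G|/\Delta)$. Lemma 2.3 gives $\tau(G)\lesssim h$, and (1) gives the upper bounds.

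Let $v(r)$ be the size of a ball of radius $r$, for $1\le r\le\Delta$. A geodesic has at most $3r$ points in such a ball, so $Z$ meets it with probability at least $q_r=\Delta v(r)/(3r|G|)$. By doubling, there is a separated family of $\gtrsim|G|/v(r)$ such balls. For this family, $q_r\sum_Qr_Q\gtrsim\Delta$.

As $r$ runs through the powers of two, $q_r$ moves by bounded factors from $\approx\Delta/|G|$ to $\approx1$. It therefore visits $\gtrsim h$ dyadic intervals. Apply Lemma 2.2 to the geodesic preceded by a jump from the identity. This gives $h\Delta\lesssim\Delta\bar D$, and the lower bounds follow. $\square$

Next we consider spaces in which travelling salesman tours are as short as they are on a line. These include the finite subsets of Ahlfors regular curves. See [15] for related work on lamplighter spaces.

**Corollary 3.2.** *If $\operatorname{mst}(S)\le M\operatorname{diam}S$ for all $S\subseteq X$, then $\tau(X)$ is bounded in terms of $M$ alone. Hence so are $c_1(X)$, $c_1(C_2\wr X)$ and $c_1(W_1(X))$.*

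**Proof.** A set of diameter $\Delta$ has at most $4M+1$ points at mutual distances greater than $\Delta/4$. So $X$ is $(4M+1)$-doubling. The sets $\{x:d(o,x)>t\}$, for $t>0$ with the measure $2M\,dt$, show that $\operatorname{cov}(X)\le2M$. Section 2 now applies. $\square$

The last application concerns infinite spaces. Let $\operatorname{Lip}_0(X)$ be the space of Lipschitz functions vanishing at a base point $o$, and let $\mathcal F(X)$ be its usual predual, the Lipschitz-free space.

**Corollary 3.3.** *Let $X$ be any doubling metric space. If $\mathcal F(X)$ is isomorphic to a subspace of $L_1$, then $\operatorname{Lip}_0(X)$ is an injective Banach space.*

**Proof.** By Theorem 1.1, there is $A$ with $\tau(V)<A$ for all finite $V\subseteq X$ containing $o$. At the cost of a factor $8$, the trees may be taken to have vertex set $V$ [17].

Send a function on $V$ to its slopes along the edges of all these trees. Conversely, integrate a bounded family of slopes from $o$ in each tree, and average over the trees. This factors the identity of $\operatorname{Lip}_0(V)$ through an $\ell_\infty$ space with norm at most $8A$.

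So operators into $\operatorname{Lip}_0(V)$ extend to superspaces with a loss of at most $8A$. A pointwise limit along an ultrafilter on the sets $V$ gives the same for $\operatorname{Lip}_0(X)$. $\square$

### 3.2 Further questions

Over a space that is not doubling, the lamplighter can embed into $L_1$ even though the base has no good random trees. The example below combines the walls in homology covers of Arzhantseva, Guentner and Špakula [4] with a metric resembling a profinite warped cone [23]. Constants in this subsection are absolute.

**Proposition 3.4.** *There are finite metric spaces $X_k$ with $c_1(C_2\wr X_k)=O(1)$ and $\tau(X_k)\gtrsim2^{k/2}$.*

**Proof.** Let $H_k$ be a finite connected cubic graph of girth greater than $2^{k+2}$. For $j=k,\dots,0$ in turn, make the following choices.

- Choose an integer $R_j\ge1$ with $|H_j|^2(1-2^{-j})^{R_j}\le1/100$.
- Choose a finite connected cover $H'_j$ of $H_j$ with girth greater than $|H_j|^2R_j$.
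- Let $H_{j-1}$ be the mod $2$ homology cover of $H'_j$.

Let $X_k$ be the vertex set of $H_{-1}$, and let $d_j$ be the pullback to it of the metric of $H_j$. We give $X_k$ the metric
$$d=\sqrt\rho,\qquad\rho=\max_{-1\le j\le k}\min\{d_j,2^{j+1}\}.$$

*The bound on $\tau$.* A set of $d$-diameter at most $2^{k/2}$ projects into a ball of $H_k$ that spans a tree. The set therefore spans a forest in $H_{-1}$. So every partition into such sets cuts at least a third of the edges, and the edges have $d$-length $1$. Trees satisfy (D3) with an absolute constant, so $\tau(X_k)\gtrsim2^{k/2}$.

*A measure on cuts.* Two vertices $x,x'$ of $H_{j-1}$ determine a set $c(x,x')$ of edges of $H'_j$. It consists of the edges used an odd number of times by the projection of any path from $x$ to $x'$.

Mark the edges of $H'_j$ independently with probability $2^{-j}$. Put $x,x'$ in the same cell if $c(x,x')$ has no marked edge, and pull this partition back to a partition $\mathcal P_j$ of $X_k$. Let $\mathcal P_{-1}$ consist of singletons. Then $\mathcal P_j$ separates two points with probability at most $\min\{1,2^{-j}\rho\}$.

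Give a set $A$ the mass $\sum_j2^{j/2}\,\mathbb P(A\in\mathcal P_j)$, and let $\delta(S)$ be the mass of the sets that split $S$. The last estimate gives $\delta(\{x,x'\})\lesssim d(x,x')$, and hence $\delta(S)\lesssim\operatorname{mst}(S)$.

For the reverse inequality, choose nested sets $S_{k+1}\subseteq\dots\subseteq S_{-1}=S$, with $S_j$ maximal in $S$ subject to having mutual $\rho$-distances greater than $2^j$. Then $\operatorname{mst}(S)\lesssim\sum_j2^{j/2}(|S_j|-1)$. It suffices to show that the expected number of cells of $\mathcal P_j$ meeting $S_j$ is at least $1+(|S_j|-1)/4$. This is clear for $j=-1$.

For $j\ge0$, the points of $S_j$ are more than $2^j$ apart in $d_j$. In particular $|S_j|\le|H_j|$. Consider the sets $c(x,x')$ for distinct $x,x'\in S_j$. With probability at least $0.99$, all those with more than $R_j$ edges contain a marked edge. By the girth condition, the others are paths whose union is a forest. Add to this forest the images of any remaining points of $S_j$, and root each component at the image of a point of $S_j$.

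Call a point *selected* if it is a root, or if one of the first $\lceil2^{j-1}\rceil$ edges on its way to the root is marked. Each point is selected with probability greater than $1/3$. A path in the forest between two selected points has length greater than $2^j$, so it contains one of these initial segments and hence a marked edge. Thus, with probability at least $0.99$, the selected points lie in distinct cells. This gives the required expectation, and so $\delta(S)\approx\operatorname{mst}(S)$.

*The embedding.* We follow [10]. Each cut $\{A,A^c\}$ partitions the states $(S,x)$ according to the side containing $x$ and the part of $S$ on the opposite side. The states $(S,x)$ and $(S',x')$ are separated exactly when $A$ splits $\{x,x'\}\cup(S\triangle S')$. Therefore
$$\delta\big(\{x,x'\}\cup(S\triangle S')\big)+|S\triangle S'|$$
is an $L_1$ metric, and it is equivalent to the lamplighter metric. $\square$

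We know of no such example for transportation metrics.

**Question 3.5.** Is $\tau(X)$ bounded by a function of $c_1(W_1(X))$ for all finite metric spaces $X$?

The logarithm in Theorem 1.1 arises only in Lemma 2.2, where a single cut is counted for about $\log D$ values of $y$. We have not been able to remove it.

**Question 3.6.** Do we have $\tau(X)\le C_\lambda\min\{c_{\rm neg}(C_2\wr X),\,c_1(W_1(X))\}$ for every finite $\lambda$-doubling space $X$?
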